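\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{ex}[prop]{Example}

\newcommand{\rad}{\mathrm{rad}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\modA}{\mathrm{mod}\,A}
\newcommand{\G}{\mathcal G}
\newcommand{\wt}[1]{\langle #1\rangle}

\title{Degrees of Morphisms over Artin Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G10; 16G60; 16G70}

\begin{document}

\begin{abstract}
Over an artin algebra, a morphism $f$ lying in $\rad^d\setminus\rad^{d+1}$ induces a morphism between the graded functors attached to its domain and its codomain by the radical filtration. This text proves that the kernel of the induced morphism is always represented by direct summands of the kernel of a morphism congruent to $f$ modulo $\rad^{d+1}$. Chaio, Le Meur and Trepode obtained this over perfect fields, for morphisms that are homogeneous with respect to a covering functor. Both restrictions are removed. When $f$ is irreducible it need not be modified, so its left degree is the depth of its kernel. The same method shows that a composition is deeper in the radical than its factors predict exactly when the factors can be perturbed so as to have zero composition.
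\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an artin algebra over a commutative artinian ring $k$. The category $\modA$ of finitely generated $A$-modules is filtered by the powers $\rad^\ell$ of its radical, whose intersection is denoted by $\rad^\infty$. By convention $\rad^\ell=\Hom_A$ for $\ell\leqslant 0$, and morphisms are composed from right to left. As in \cite{CL}, the \emph{depth} of a morphism is the supremum of the integers $\ell$ such that it lies in $\rad^\ell$. The depth of a composition is at least the sum of the depths of its factors. S.~Liu introduced the degrees of an irreducible morphism in \cite{L} to measure the failure of equality, and used them to study the shapes of Auslander-Reiten quivers.

C.~Chaio, P.~Le~Meur and S.~Trepode extended this notion in \cite{CLT3}. A morphism $f\colon X\to Y$ of finite depth $d$ induces maps
\begin{equation}\label{eq:gr}
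\frac{\rad^\ell}{\rad^{\ell+1}}(Z,X)\longrightarrow\frac{\rad^{\ell+d}}{\rad^{\ell+d+1}}(Z,Y)\qquad(\ell\geqslant 0,\ Z\in\modA).
\end{equation}
Its \emph{left degree} $d_\ell(f)$ is the least index for which one of these maps is not injective, and is $\infty$ if there is none. The \emph{right degree} is defined dually. The aim of this article is to describe the kernel of \eqref{eq:gr} for every $A$ and every $f$.

The first description is due to K.~Igusa and G.~Todorov \cite[Theorem 6.2]{IT}. It concerns irreducible morphisms with indecomposable domain or codomain, when $A$ is of finite representation type or $k$ is an algebraically closed field; see also \cite{CLT1}. The most general one known to the author is \cite[Theorem A]{CLT3}. There, $k$ is a perfect field and $f$ is \emph{homogeneous up to} $\rad^{d+1}$: modulo $\rad^{d+1}$, it is the image of a single matrix of morphisms under a covering functor. Both hypotheses come from the method. The covering functors of \cite{CLT2} are built from Wedderburn-Malcev splittings, and a general morphism is only a sum of homogeneous ones. The first result shows that neither hypothesis is needed.

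\begin{Thm}\label{thmA}
Let $A$ be an artin algebra and let $f\colon X\to Y$ be a morphism in $\modA$ of finite depth $d$. There exist $f'\colon X\to Y$ with $f-f'\in\rad^{d+1}$ and a decomposition
\[
\Ker(f')=\Big(\bigoplus_{m\geqslant 0}K^{(m)}\Big)\oplus K^{(\infty)}
\]
with the following properties, where $i\colon\Ker(f')\to X$ is the inclusion.
\begin{enumerate}
\item The depth of $i$ is $d_\ell(f)$.
\item For $0\leqslant m\leqslant\infty$, the restriction of $i$ to any nonzero direct summand of $K^{(m)}$ has depth $m$.
\item For all $\ell\geqslant 0$ and $Z\in\modA$, the sequence induced by $i$ and $f$
\[
0\to\bigoplus_{m\leqslant\ell}\frac{\rad^{\ell-m}}{\rad^{\ell-m+1}}(Z,K^{(m)})\to\frac{\rad^\ell}{\rad^{\ell+1}}(Z,X)\to\frac{\rad^{\ell+d}}{\rad^{\ell+d+1}}(Z,Y)
\]
is exact.
\item For all $\ell\geqslant 0$ and $Z\in\modA$,
\[
f'\,\Hom_A(Z,X)\cap\rad^{\ell+d}(Z,Y)=f'\,\rad^\ell(Z,X).
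\]
\end{enumerate}
Conversely, any morphism congruent to $f$ modulo $\rad^{d+1}$ which satisfies \textup{(4)} has a kernel that decomposes in this way. For finite $m$, the isomorphism class of $K^{(m)}$ depends only on the class of $f$ modulo $\rad^{d+1}$.
\end{Thm}

For non homogeneous $f$, this is not covered by \cite{CLT3} even over an algebraically closed field. One cannot always take $f'=f$ (Example~\ref{ex}). There is a dual statement for right degrees, in which the morphism $f'$ may be a different one.

The theorem should be compared with a result of R.~Mart\'inez-Villa and \O.~Solberg \cite[Corollary 7.3]{MS}. They proved that the finitely presented graded functors form an abelian category over any generalised Artin-Schelter regular category of global dimension two which is locally finite over a field and generated in degrees $0$ and $1$. That class is modelled on the graded category associated with $\modA$, and in this setting it gives an abstract finiteness property of the kernel of \eqref{eq:gr}. Theorem~\ref{thmA} realises the kernel inside $X$, by means of an actual morphism of modules, and needs no ground field.

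For irreducible morphisms more is true. Note that such a morphism lies in $\rad$ as soon as its domain or its codomain is indecomposable.

\begin{Thm}\label{thmB}
Let $A$ be an artin algebra, let $f\colon X\to Y$ be an irreducible morphism lying in $\rad$, and let $i\colon\Ker(f)\to X$ be the inclusion. Then $d_\ell(f)$ is equal to the depth of $i$. If this number $n$ is finite then, for all $\ell\geqslant n-1$ and $Z\in\modA$, the sequence
\[
0\to\rad^{\ell-n}(Z,\Ker(f))\to\rad^\ell(Z,X)\to\rad^{\ell+1}(Z,Y)\to 0
\]
is exact, and hence so is
\[
0\to\frac{\rad^{\ell-n}}{\rad^{\ell-n+1}}(Z,\Ker(f))\to\frac{\rad^\ell}{\rad^{\ell+1}}(Z,X)\to\frac{\rad^{\ell+1}}{\rad^{\ell+2}}(Z,Y)\to 0\,.
\]
\end{Thm}

In \cite[Theorem B]{CLT3}, $k$ is a perfect field, $X$ or $Y$ is indecomposable, and $f$ has to be modified unless it is freely irreducible. Here are some consequences of the two theorems, valid over any artin algebra.
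\begin{itemize}
\item The left degree of a morphism $f$ of depth $d$ is the least depth of the kernel of a morphism congruent to $f$ modulo $\rad^{d+1}$ (Corollary~\ref{cor:min}).
\item Two irreducible morphisms of finite left degree that are congruent modulo $\rad^2$ have isomorphic kernels (Corollary~\ref{cor:irr}).
\item The characterisation of finite representation type by left degrees given in \cite{CLT1,CLT3} needs no assumption on $k$ (Corollary~\ref{cor:finite}).
\end{itemize}

The last result concerns compositions. Over a perfect field, if a path of $n$ irreducible morphisms between indecomposables has its composition in $\rad^{n+1}$, then some path through the same modules has zero composition. This is proved in \cite{CLT2}, after \cite{CLT1}; see the survey \cite{CC}. Over artin algebras, the case $n=2$ is treated in \cite{CCT}. The following holds for all morphisms and all $n$.

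\begin{Thm}\label{thmC}
Let $A$ be an artin algebra. Let $X_0\xrightarrow{f_1}X_1\to\cdots\xrightarrow{f_n}X_n$ be morphisms in $\modA$ with $f_t\in\rad^{d_t}$ for some integers $d_t\geqslant 0$. The following assertions are equivalent.
\begin{enumerate}[(i)]
\item $f_n\cdots f_1\in\rad^{d_1+\cdots+d_n+1}$.
\item There exist $f'_t\colon X_{t-1}\to X_t$ such that $f_t-f'_t\in\rad^{d_t+1}$ for every $t$ and $f'_n\cdots f'_1=0$.
\end{enumerate}
\end{Thm}

No covering is used in the proofs. A covering functor lifts all the relations of the graded category at once, whereas here one matrix relation is lifted at a time. This is done by replacing the codomain with the middle term of its almost split sequence, and repeating. That replacement is the step from which the ladders of Igusa and Todorov \cite{IT} and of O.~Iyama \cite{I} are built, and it also underlies Liu's reduction of degrees \cite{L}. The additional observation is that an exact relation obtained after the replacement can be carried back, because a perturbation of a left almost split morphism is absorbed by an automorphism of the middle term.

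Section~\ref{sec:prel} introduces weighted modules and proves the lifting of zero relations. Theorem~\ref{thmA} is established in Section~\ref{sec:left}, Theorem~\ref{thmB} in Section~\ref{sec:irr} and Theorem~\ref{thmC} in Section~\ref{sec:comp}.

\section{Preliminaries}\label{sec:prel}

Standard facts on $\modA$ and on irreducible morphisms are recalled in \ref{ss:conv} and \ref{ss:irr}; the reference for them is \cite{ARS}. The language in which the proofs are written is set up in \ref{ss:weights}, and their main tool is given in \ref{ss:lift}.

\subsection{Conventions on modules}\label{ss:conv}

All modules lie in $\modA$, and a morphism is called \emph{radical} when it lies in $\rad$. Since $\Hom_A(X,Y)$ has finite length over $k$, one has $\rad^\ell(X,Y)=\rad^\infty(X,Y)$ for large $\ell$, and $\rad(X,X)$ is a nilpotent ideal of $\mathrm{End}_A(X)$. By Gaussian elimination, any morphism is the direct sum of an isomorphism and a radical morphism, for suitable decompositions of its domain and codomain.

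Decompose a module $Y$ into indecomposables. For each non projective summand take the almost split sequence ending in it, and for each projective summand $P$ take $0\to 0\to\rad\,P\to P$. The direct sum is an exact sequence
\[
0\to\tau Y\xrightarrow{u}E\xrightarrow{v}Y,
\]
called a \emph{sink sequence} of $Y$. The morphisms $u$ and $v$ are radical and, for $\ell\geqslant 1$ and every $Z$,
\begin{equation}\label{eq:sink}
\rad^\ell(Z,Y)=v\,\rad^{\ell-1}(Z,E),\qquad \rad^\ell(\tau Y,Z)=\rad^{\ell-1}(E,Z)\,u\,.
\end{equation}
The second equality has the following consequence:
\begin{equation}\label{eq:rigid}
\text{if $u'-u\in\rad^2(\tau Y,E)$, then $u'=\alpha u$ with $\alpha\in 1+\rad(E,E)$.}
\end{equation}
Such an $\alpha$ is invertible. Iterating the first equality gives, for each $n\geqslant 0$, a morphism $p\colon U\to Y$ such that
\begin{equation}\label{eq:power}
\rad^{n+j}(Z,Y)=p\,\rad^j(Z,U)\quad\text{for all $j\geqslant 0$ and all $Z$.}
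\end{equation}
Dually, every module $Z$ has a \emph{source sequence} $Z\xrightarrow{u}E\xrightarrow{v}\tau^{-1}Z\to 0$, for which $\rad^\ell(Z,-)=\rad^{\ell-1}(E,-)\,u$ when $\ell\geqslant 1$.

\subsection{Kernels of irreducible morphisms}\label{ss:irr}

The next lemma is well known. A proof is included because $X$ and $Y$ may both be decomposable.

\begin{lem}\label{lem:irr}
Let $f\colon X\to Y$ be irreducible.
\begin{enumerate}
\item $f\notin\rad^2$, and $f+e$ is irreducible for every $e\in\rad^2(X,Y)$.
\item If $f$ is not a monomorphism, then it is an epimorphism and $\Ker(f)$ is indecomposable.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Adding a radical morphism does not affect being a section or a retraction. So $f+e$ is neither. Write $e=e_2e_1$ with $e_1,e_2$ radical. If $f+e=gh$, then $f=[g,-e_2]\,[h,e_1]^T$. Hence $[h,e_1]^T$ is a section or $[g,-e_2]$ is a retraction, and so $h$ is a section or $g$ is a retraction. Thus $f+e$ is irreducible. Since $0$ is not irreducible, $f\notin\rad^2$.

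(2) Factoring $f$ through its image shows that it is an epimorphism. Suppose that $\Ker(f)=K_1\oplus K_2$ with $K_1,K_2\neq 0$. For $j=1,2$, the morphism $X\to X/K_j$ is not a section, so $X/K_j\to Y$ is a retraction. Hence both components of the class of $0\to K_1\oplus K_2\to X\to Y\to 0$ vanish. Then $f$ is a retraction, which is absurd.
\end{proof}

\subsection{Weighted modules}\label{ss:weights}

A \emph{weighted module} is a module $X$ together with a decomposition $X=\bigoplus_{m\in\mathbb Z}X^{(m)}$ into submodules. Its \emph{weights} are the integers $m$ such that $X^{(m)}\neq 0$. It is \emph{pure of weight $m$} if $X=X^{(m)}$. For any module $Z$, weighted or not, $Z\wt{m}$ denotes $Z$ made pure of weight $m$.

A morphism of modules $f\colon X\to Y$ between weighted modules is called
\begin{itemize}
\item \emph{admissible} if each component $X^{(m)}\to Y^{(n)}$ lies in $\rad^{m-n}$,
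\item \emph{negligible} if each component $X^{(m)}\to Y^{(n)}$ lies in $\rad^{m-n+1}$.
\end{itemize}
Weighted modules and admissible morphisms form an additive category, in which the negligible morphisms form an ideal. The quotient category is denoted by $\G$ and the class of $f$ by $\overline f$. When $\overline f=\overline{f'}$, the morphisms are called \emph{congruent}, written $f\equiv f'$. Thus $\G$ encodes the graded category associated with the radical filtration:
\begin{equation}\label{eq:G}
\G(Z\wt{\ell},X)=\bigoplus_{m\leqslant\ell}\frac{\rad^{\ell-m}}{\rad^{\ell-m+1}}(Z,X^{(m)})\,.
\end{equation}
Any morphism of modules $Z\to X$ is admissible on $Z\wt{\ell}$ for $\ell$ small enough. It is negligible on $Z\wt{\ell}$ if and only if it is admissible on $Z\wt{\ell+1}$. Finally, the standard duality, combined with a change of sign of the weights, exchanges the categories $\G$ of $A$ and of $A^{\mathrm{op}}$.

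\subsection{Lifting zero relations}\label{ss:lift}

The following result takes the place of covering functors.

\begin{prop}\label{prop:lift}
Let $W\xrightarrow{g}X\xrightarrow{f}Y$ be admissible morphisms such that $Y$ is pure and $fg\equiv 0$. There exist $f'\equiv f$ and $g'\equiv g$ such that $f'g'=0$.
\end{prop}
\begin{proof}
For $s\in\mathbb Z$, consider the following statements.
\begin{itemize}
\item[$(L_s)$] The proposition holds whenever $Y$ is pure of weight $w$ and the weights of $W$ are at most $w+s$.
\item[$(M_s)$] For every sink sequence $0\to\tau Y\xrightarrow{u}E\to Y$ and every $h\colon Z\to\tau Y$, if $uh\in\rad^{s+1}$ then $h\in\rad^s$.
\end{itemize}
Clearly $(L_s)$ implies $(L_{s-1})$. In proving $(L_s)$, the weights may be shifted so that $w=0$.

\medskip
\emph{Step 1: $(L_s)$ implies $(M_s)$.} Suppose that $uh\in\rad^{s+1}$ and that $h$ has depth $m<s$. The morphisms
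\[
Z\wt{m+1}\xrightarrow{h}\tau Y\wt{1}\xrightarrow{u}E\wt{0}
\]
are admissible and $uh\equiv 0$. By $(L_s)$, $u'h'=0$ for some $u'\equiv u$ and $h'\equiv h$. By \eqref{eq:rigid}, $u'$ is a monomorphism. So $h'=0$ and $h\in\rad^{m+1}$, a contradiction.

\medskip
\emph{Step 2: in $(L_s)$, the weights of $X$ may be assumed positive.} Choose decompositions $X^{(0)}=U\oplus U'$ and $Y=V\oplus V'$ for which the restriction of $f$ to $X^{(0)}$ is the direct sum of an isomorphism $\phi\colon U\to V$ and a radical morphism $U'\to V'$. The restrictions of $f$ to $U'$ and to the $X^{(m)}$ with $m<0$ are negligible. Replace them by zero.

Let $X_+=\bigoplus_{m>0}X^{(m)}$. Denote by $b\colon X_+\to V$ and $c\colon X_+\to V'$ the components of $f$, and by $g_U\colon W\to U$ and $g_+\colon W\to X_+$ those of $g$. The hypothesis reads
\[
\phi g_U+bg_+\equiv 0,\qquad cg_+\equiv 0\,.
\]
If $c'g'_+=0$ with $c'\equiv c$ and $g'_+\equiv g_+$, then replacing $c$, $g_+$ and $g_U$ by $c'$, $g'_+$ and $-\phi^{-1}bg'_+$ gives the required $f'$ and $g'$. So it suffices to treat the pair $(c,g_+)$.

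In particular $(L_s)$ holds for $s\leqslant 0$, since then $g_+\equiv 0$ and one may take $g'_+=0$.

\medskip
\emph{Step 3: $(L_{s-1})$ implies $(L_s)$.} Assume that the weights of $X$ are positive. Take a sink sequence of $Y$, weighted as
\[
\tau Y\wt{2}\xrightarrow{u}E\wt{1}\xrightarrow{v}Y\wt{0}\,.
\]
By \eqref{eq:sink}, $f=va$ with $a\colon X\to E\wt{1}$ admissible. Put $b=ag$, so that $b$ is admissible and $vb\equiv 0$.

There is a negligible $e\colon W\to E\wt{1}$ with $ve=vb$. Indeed, on $W^{(m)}$ with $m\geqslant 0$, the morphism $vb$ lies in $\rad^{m+1}$ and \eqref{eq:sink} applies; on $W^{(m)}$ with $m<0$, take $e=b$. Hence $b-e=uh$ for some $h\colon W\to\tau Y$. On $W^{(m)}$, the morphism $uh$ lies in $\rad^{m-1}$. For $m\leqslant s$, the statement $(M_{m-2})$ holds by Step~1, so $h$ lies in $\rad^{m-2}$ on $W^{(m)}$. Thus $h\colon W\to\tau Y\wt{2}$ is admissible and $b\equiv uh$.

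It follows that the composition
\[
W\xrightarrow{[g,h]^T}X\oplus\tau Y\wt{2}\xrightarrow{[a,-u]}E\wt{1}
\]
is negligible. Its codomain is pure of weight $1$, so $(L_{s-1})$ provides $a',u',g',h'$, congruent to $a,u,g,h$, such that $a'g'=u'h'$. By \eqref{eq:rigid}, $u'=\alpha u$ for an automorphism $\alpha\equiv 1$ of $E\wt{1}$. Put $f'=v\alpha^{-1}a'$. Then $f'\equiv va=f$ and $f'g'=vuh'=0$.
\end{proof}

The induction has also recovered the radical layers theorem of Igusa and Todorov \cite{IT} (see also \cite{I}), in the following form.

\begin{cor}\label{cor:layers}
Let $w\in\mathbb Z$.
\begin{enumerate}
\item In a sink sequence $\tau Y\wt{w+2}\xrightarrow{u}E\wt{w+1}\xrightarrow{v}Y\wt{w}$, the morphism $\overline u$ is a kernel of $\overline v$ in $\G$.
\item In a source sequence $Z\wt{w}\xrightarrow{u}E\wt{w-1}\xrightarrow{v}\tau^{-1}Z\wt{w-2}$, the morphism $\overline v$ is a cokernel of $\overline u$ in $\G$.
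\end{enumerate}
\end{cor}
\begin{proof}
In (1), $\overline u$ is a monomorphism by the statements $(M_s)$. The second paragraph of Step~3 shows that any $\overline b$ with $\overline v\,\overline b=0$ factors through $\overline u$. Part (2) is dual.
\end{proof}

\section{Investigation of the left degree}\label{sec:left}

This section proves Theorem~\ref{thmA} in the setting of weighted modules, which is described in \ref{ss:setting}. A kernel in $\G$ is constructed one weight at a time in \ref{ss:construct}. It is compared with kernels of morphisms of modules in \ref{ss:compare}, which shows that the construction stops. The theorem and its first consequences are derived in \ref{ss:main}.

\subsection{Setting of the study}\label{ss:setting}

Let $K\xrightarrow{i}X\xrightarrow{f}Y$ be admissible morphisms with $fi\equiv 0$. The pair $(i,f)$ is called \emph{exact up to weight $m$} if
\[
0\to\G(Z\wt{\ell},K)\to\G(Z\wt{\ell},X)\to\G(Z\wt{\ell},Y)
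\]
is exact for all $Z$ and all $\ell\leqslant m$. This depends only on $\overline i$ and $\overline f$. It holds for every $m$ if and only if $\overline i$ is a kernel of $\overline f$ in $\G$.

\begin{lem}\label{lem:strict}
Assume that $(i,f)$ is exact up to weight $m$. Let $\ell\leqslant m+1$, and let $h\colon Z\to K$ and $g\colon Z\to X$ be morphisms of modules.
\begin{enumerate}[(a)]
\item If $ih$ is admissible on $Z\wt{\ell}$, then so is $h$.
\item If $fi=0$ and $fg$ is admissible on $Z\wt{\ell}$, then $g-ir$ is admissible on $Z\wt{\ell}$ for some $r\colon Z\to K$.
\end{enumerate}
\end{lem}
\begin{proof}
Both conclusions hold on $Z\wt{j}$ for $j$ small, with $r=0$. It suffices to pass from $j$ to $j+1$ when $j<\ell$. In (a), $ih$ is negligible on $Z\wt{j}$, hence so is $h$ by exactness on the left. In (b), $f(g-ir)=fg$ is negligible on $Z\wt{j}$. By exactness in the middle, $g-ir-ir_1$ is negligible on $Z\wt{j}$ for some $r_1$.
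\end{proof}

\subsection{Construction of the graded kernel}\label{ss:construct}

The next lemma expresses that graded functors have global dimension at most two, a known consequence of the radical layers theorem. It does not say that only finitely many of the modules constructed are nonzero.

\begin{lem}\label{lem:construct}
Let $f\colon X\to Y$ be admissible. There exist modules $K^{(m)}$, zero for $m$ less than all the weights of $X$, and admissible morphisms $i^{(m)}\colon K^{(m)}\wt{m}\to X$ with $fi^{(m)}\equiv 0$, having the following property. For every $m$, if
\[
i_m\colon K_m=\bigoplus_{j\leqslant m}K^{(j)}\wt{j}\longrightarrow X
\]
denotes the morphism with components $i^{(j)}$, then $(i_m,f)$ is exact up to weight $m$.
\end{lem}
\begin{proof}
If $m$ is less than all the weights of $X$, then $\G(Z\wt{m},X)=0$ and $K^{(m)}=0$ is suitable. Assume that $i_{m-1}$ is constructed. Consider the functor $\Phi$ on $\modA$ given by
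\[
\Phi(Z)=\frac{\Ker\big(\G(Z\wt{m},X)\to\G(Z\wt{m},Y)\big)}{\mathrm{Im}\big(\G(Z\wt{m},K_{m-1})\to\G(Z\wt{m},X)\big)}\,.
\]
For a module $U$, write $S_U=\Hom_A(-,U)/\rad(-,U)$. This is a finite direct sum of simple functors, one for each indecomposable summand of $U$. By \eqref{eq:power} and \eqref{eq:G}, $\Phi$ is a subquotient of some $S_U$. Hence there is an isomorphism $S_{K^{(m)}}\to\Phi$ for some module $K^{(m)}$. Let $i^{(m)}$ represent the image of the identity of $K^{(m)}$.

The pair $(i_m,f)$ is exact up to weight $m-1$, because $\G(Z\wt{\ell},K^{(m)}\wt{m})=0$ for $\ell<m$. In weight $m$, exactness in the middle follows from the surjectivity of $S_{K^{(m)}}\to\Phi$.

To prove exactness on the left, let $h\colon Z\wt{m}\to K_m$ be admissible with $i_mh\equiv 0$. By the injectivity of $S_{K^{(m)}}\to\Phi$, the component $Z\to K^{(m)}$ of $h$ is radical. The other components are radical since $h$ is admissible. Take a source sequence
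\[
Z\wt{m}\xrightarrow{u}E\wt{m-1}\xrightarrow{v}\tau^{-1}Z\wt{m-2}\,.
\]
Then $h\equiv h_1u$ with $h_1\colon E\wt{m-1}\to K_m$ admissible. As $i_mh_1u\equiv 0$, Corollary~\ref{cor:layers} gives an admissible $t\colon\tau^{-1}Z\wt{m-2}\to X$ with $i_mh_1\equiv tv$. Now $ftv\equiv 0$ and $\overline v$ is an epimorphism, so $ft\equiv 0$. Exactness in weight $m-2$ gives $t\equiv i_mt_1$ with $t_1$ admissible. Then $i_m(h_1-t_1v)\equiv 0$, and exactness in weight $m-1$ gives $h_1\equiv t_1v$. Therefore $h\equiv t_1vu=0$.
\end{proof}

\subsection{Decomposition of the kernel}\label{ss:compare}

An exact zero relation turns the graded kernel into a direct summand of the ordinary one.

\begin{lem}\label{lem:compare}
Assume that $(i,f)$ is exact up to weight $m$, that the weights of $K$ are at most $m$, and that $fi=0$. Then $i$ is a monomorphism of modules and $\Ker(f)=i(K)\oplus N'$, where the inclusion $N'\wt{m+1}\to X$ is admissible.
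\end{lem}
\begin{proof}
Let $j\colon N\to X$ be the inclusion of $N=\Ker(f)$, and write $i=js$. By Lemma~\ref{lem:strict}(b), there is $r\colon N\to K$ such that $j-ir$ is admissible on $N\wt{m+1}$. Then
\[
i(1-rs)=(j-ir)s
\]
is admissible on $K\wt{m+1}$. By Lemma~\ref{lem:strict}(a), so is $1-rs\colon K\wt{m+1}\to K$. Since the weights of $K$ are at most $m$, the morphism $1-rs$ is radical, and $rs$ is invertible. Hence $s$ is a monomorphism and $N=s(K)\oplus\Ker(r)$. On $N'=\Ker(r)$, the morphisms $j$ and $j-ir$ agree.
\end{proof}

\begin{prop}\label{prop:kernel}
Let $f\colon X\to Y$ be admissible with $Y$ pure.
\begin{enumerate}
\item $\overline f$ has a kernel $\overline i\colon K\to X$ in $\G$.
\item There exist $f'\equiv f$ and $i'\equiv i$ such that $f'i'=0$.
\item For any such $f'$ and $i'$, the morphism $i'$ is a monomorphism of modules and $\Ker(f')=i'(K)\oplus K^{(\infty)}$, where the inclusion $K^{(\infty)}\to X$ lies in $\rad^\infty$.
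\end{enumerate}
\end{prop}
\begin{proof}
Use the notation of Lemma~\ref{lem:construct}. For each $m$, Proposition~\ref{prop:lift} gives morphisms congruent to $i_m$ and $f$ with zero composition. By Lemma~\ref{lem:compare}, the module $K_m$ embeds in $X$. So the length of $K_m$ is bounded independently of $m$, and $K^{(m)}=0$ for large $m$. For such an $m$, the morphism $i=i_m$ satisfies (1).

Part (2) follows from Proposition~\ref{prop:lift}.

For (3), put $N=\Ker(f')$. Choose $m$ greater than the weights of $K$, and so large that every admissible morphism $N\wt{m+1}\to X$ lies in $\rad^\infty$. Apply Lemma~\ref{lem:compare} to $(i',f')$ and take $K^{(\infty)}=N'$.
\end{proof}

\subsection{The kernel characterisation for arbitrary morphisms}\label{ss:main}

It remains to translate Proposition~\ref{prop:kernel}.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Regard $f$ as an admissible morphism $X\wt{0}\to Y\wt{-d}$. Then $f'\equiv f$ means that $f-f'\in\rad^{d+1}$. Let $K$, $f'$, $i'$ and $K^{(\infty)}$ be as in Proposition~\ref{prop:kernel}, and identify $K$ with $i'(K)$. The weights of $K$ are non negative by Lemma~\ref{lem:construct}.

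By \eqref{eq:G}, assertion (3) says that $\overline{i'}$ is a kernel of $\overline f$. Assertion (2) is known for $m=\infty$. For finite $m$, it follows from (3) by taking $\ell=m$ and $Z$ equal to the given summand. By (2) and (3), the depth of $i$ and $d_\ell(f)$ are both equal to the least finite $m$ such that $K^{(m)}\neq 0$, or to $\infty$ if there is none. This is (1). If $f'g\in\rad^{\ell+d}$, then Lemma~\ref{lem:strict}(b) gives $r$ such that $g-i'r\in\rad^\ell$, and $f'g=f'(g-i'r)$. This proves (4).

Conversely, let $f''\equiv f$ satisfy (4). On $K^{(m)}$, the morphism $f''i'$ lies in $\rad^{m+d+1}$. By (4), $f''i'=f''e$ for some negligible $e\colon K\to X\wt{0}$. Then $f''(i'-e)=0$, and the preceding arguments apply to the pair $(i'-e,f'')$.

Finally, (3) determines $K$ up to isomorphism in $\G$. The assignment $K\mapsto K^{(m)}$ is a functor from $\G$ to $(\modA)/\rad$, so $K^{(m)}$ is determined up to isomorphism.
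\end{proof}

\begin{cor}\label{cor:min}
If $f\colon X\to Y$ has finite depth $d$, then $d_\ell(f)$ is the minimum of the depths of the inclusions $\Ker(f')\to X$, where $f'$ ranges over $f+\rad^{d+1}(X,Y)$.
\end{cor}
\begin{proof}
If such an inclusion $j$ has finite depth $n$, then $fj=(f-f')j\in\rad^{n+d+1}$, so $d_\ell(f)\leqslant n$. The bound is attained by Theorem~\ref{thmA}(1).
\end{proof}

The purity of the codomain is not needed for the existence of kernels. Over a field, that existence should be credited to the work \cite{MS} mentioned in the introduction. The present method adds a bound and allows any ground ring.

\begin{cor}
Every morphism $X\to Y$ of $\G$ has a kernel, whose length as a module is at most that of $X$. Dually, it has a cokernel, whose length is at most that of $Y$.
\end{cor}
\begin{proof}
Let $f_1,\ldots,f_r$ be the components of the morphism in the pure summands of $Y$. By Proposition~\ref{prop:kernel}, take a kernel $K_1\to X$ of $\overline{f_1}$, then a kernel $K_2\to K_1$ of the restriction of $\overline{f_2}$ to $K_1$, and so on. The composition $K_r\to X$ is a kernel, and the length does not increase at any step.
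\end{proof}

In general $f$ has to be modified in Theorem~\ref{thmA}, even when $d=1$ and $X$ is indecomposable.

\begin{ex}\label{ex}
Let $A=\mathbb Z/p^4$ with $p$ prime, and put $M_r=\mathbb Z/p^r$. There is an almost split sequence $0\to M_1\xrightarrow{j}M_2\xrightarrow{\pi}M_1\to 0$. The embedding $\iota\colon M_2\to M_4$ factors through $M_3$, so it lies in $\rad^2$. Hence
\[
f=[\pi,\iota]^T\colon M_2\to M_1\oplus M_4
\]
is a monomorphism of depth $1$. Since $fj\in\rad^3$, its left degree is $1$. So $f'=f$ is not suitable in Theorem~\ref{thmA}. One may take $f'=[\pi,0]^T$.
\end{ex}

\section{Applications to irreducible morphisms}\label{sec:irr}

Theorem~\ref{thmB} is proved in \ref{ss:finite}, by showing that an irreducible morphism of finite left degree satisfies condition (4) of Theorem~\ref{thmA}. Consequences for kernels and for the representation type are drawn in \ref{ss:cons}.

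\subsection{Irreducible morphisms with finite left degree}\label{ss:finite}

Let $f\colon X\to Y$ be an irreducible morphism lying in $\rad$, with finite left degree $n$. It has depth $1$ by Lemma~\ref{lem:irr}. By definition of $n$, for every $g\colon Z\to X$ and $\ell\leqslant n$,
\begin{equation}\label{eq:low}
fg\in\rad^{\ell+1}\ \Longrightarrow\ g\in\rad^\ell .
\end{equation}
The same holds for every morphism congruent to $f$ modulo $\rad^2$.

\begin{lem}\label{lem:onto}
One has $n\geqslant 1$, and $\rad^{\ell+1}(Z,Y)=f\,\rad^\ell(Z,X)$ for all $Z$ and all $\ell\geqslant n-1$.
\end{lem}
\begin{proof}
Let $f'$ be as in Theorem~\ref{thmA}. Its kernel $i\colon K\to X$ has depth $n$, so $K\neq 0$. By Lemma~\ref{lem:irr}, $f'$ is an irreducible epimorphism and $K$ is indecomposable. The sequence $0\to K\to X\to Y\to 0$ does not split. Hence $n\geqslant 1$ and there is an almost split sequence $0\to K\xrightarrow{u}E\xrightarrow{v}\tau^{-1}K\to 0$.

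Let $p\colon U\to Y$ be as in \eqref{eq:power}, and suppose that it does not factor through $f'$. Pulling back along $p$ gives a non split exact sequence
\[
0\to K\xrightarrow{i_1}Q\xrightarrow{\pi}U\to 0
\]
and a morphism $q\colon Q\to X$ with $qi_1=i$ and $f'q=p\pi$. Since $i_1$ is not a section, $i_1=tu$ for some $t$. Since $\pi tu=0$, one has $\pi t=t'v$ for some $t'$. Then $f'qt=pt'v\in\rad^{n+1}$, so $qt\in\rad^n$ by \eqref{eq:low}. This gives $i=qtu\in\rad^{n+1}$, a contradiction.

Thus $p=f'h$ for some $h$, and $h\in\rad^{n-1}$ by \eqref{eq:low}. The morphism $fh-p=(f-f')h$ lies in $\rad^{n+1}$, so it equals $pr$ with $r\in\rad(U,U)$. Hence $p=fh(1+r)^{-1}$, and the conclusion follows from \eqref{eq:power}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
If $d_\ell(f)=\infty$, then $i$ has infinite depth by Corollary~\ref{cor:min}. Assume that $d_\ell(f)=n$ is finite. By \eqref{eq:low} and Lemma~\ref{lem:onto}, $f$ itself satisfies condition (4) of Theorem~\ref{thmA}. So $\Ker(f)$ decomposes as in that theorem, and $i$ has depth $n$. By Lemma~\ref{lem:irr}, $\Ker(f)$ is indecomposable, so it equals $K^{(n)}$.

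The first sequence is clearly exact on the left. It is exact in the middle by Lemma~\ref{lem:strict}(a), and on the right by Lemma~\ref{lem:onto}. The second sequence is the quotient of the first one for $\ell$ by the first one for $\ell+1$.
\end{proof}

\subsection{Kernels and finite representation type}\label{ss:cons}

The first consequence requires no condition on the endomorphism rings of the modules involved.

\begin{cor}\label{cor:irr}
Let $f\colon X\to Y$ be an irreducible morphism lying in $\rad$, with finite left degree. Then $f$ is an epimorphism, its right degree is infinite, and $\Ker(f+e)\simeq\Ker(f)$ for every $e\in\rad^2(X,Y)$.
\end{cor}
\begin{proof}
By Theorem~\ref{thmB}, $f$ is not a monomorphism, so it is an epimorphism. Its cokernel is zero, so its right degree is infinite by the dual theorem. The morphism $f+e$ is irreducible and has the same left degree $n$. By the proof of Theorem~\ref{thmB}, both kernels are isomorphic to $K^{(n)}$.
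\end{proof}

Chaio and Liu proved in \cite{CL} that an artin algebra is of finite representation type if and only if the injective envelope of each simple module has finite depth. Theorem~\ref{thmB} converts this into a statement on degrees.

\begin{cor}\label{cor:finite}
An artin algebra is of finite representation type if and only if $I\to I/\mathrm{soc}(I)$ has finite left degree for every non simple indecomposable injective module $I$.
\end{cor}
\begin{proof}
This morphism is irreducible, and its left degree is the depth of $\mathrm{soc}(I)\to I$. When $I$ is simple, that depth is $0$.
\end{proof}

\section{Application to compositions of morphisms}\label{sec:comp}

For $n=2$, Theorem~\ref{thmC} is a case of Proposition~\ref{prop:lift}. For longer chains, one must also ensure that the perturbed composition still factors through the intermediate modules. This is recorded by flags in \ref{ss:flags}. The theorem is deduced in \ref{ss:paths}.

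\subsection{Lifting relations with flags}\label{ss:flags}

Fix integers $0\leqslant r\leqslant n$. An \emph{$r$-flag} on a weighted module $C$ is a chain of submodules $C_{\leqslant r}\subseteq\cdots\subseteq C_{\leqslant n}=C$ which admits a \emph{splitting}. This means a direct sum decomposition of weighted modules $C=C_r\oplus\cdots\oplus C_n$ such that $C_{\leqslant t}=C_r\oplus\cdots\oplus C_t$ for all $t$. A morphism $c\colon C\to Y$ between modules with $r$-flags is \emph{flagged} if $c(C_{\leqslant t})\subseteq Y_{\leqslant t}$ for all $t$.

\begin{lem}\label{lem:flags}
Let $X_0,\ldots,X_r,Y$ be pure of weights $w_0\geqslant\cdots\geqslant w_r\geqslant w$, and let $C$ be a weighted module whose weights are at least $w$. Let $C$ and $Y$ have $r$-flags. Consider admissible morphisms
\[
f_t\colon X_{t-1}\to X_t\ \ (1\leqslant t\leqslant r),\qquad a\colon X_r\to Y,\qquad h\colon X_0\to C,\qquad c\colon C\to Y
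\]
such that $a(X_r)\subseteq Y_{\leqslant r}$, such that $c$ is flagged, and such that
\[
af_r\cdots f_1+ch\equiv 0\,.
\]
There exist morphisms $f'_t,a',h',c'$, congruent to $f_t,a,h,c$, such that $a'(X_r)\subseteq Y_{\leqslant r}$, such that $c'$ is flagged, and such that $a'f'_r\cdots f'_1+c'h'=0$.
\end{lem}
\begin{proof}
Write $F=f_r\cdots f_1$ and $F'=f'_r\cdots f'_1$; these are the identity when $r=0$. Fix splittings of the flags. Let $\mu$ be the number of indecomposable summands of $C^{(w)}$. The proof is by induction on the pair $(w_0-w+r,\ \mu)$, ordered lexicographically.

\medskip
\emph{Case 1: $\mu>0$.} Write $C=U\oplus C'$, compatibly with the weights and the splitting, where $U$ is an indecomposable summand of weight $w$ of some $C_t$. If $c|_U$ is radical, then it is negligible. In that case replace it by zero and apply the induction hypothesis to $C'$.

Otherwise, let $s$ be the largest index such that the component $U\to Y_s$ of $c$ is not radical. Then $s\leqslant t$, and this component is a section. Let $Y'_s$ be a complement of its image in $Y_s$. Put $Y'_j=Y_j$ for $j\neq s$, and $Y'=\bigoplus_jY'_j$. Replace by zero the components $U\to Y_j$ with $j>s$, which are negligible. Now $c$ maps $U$ isomorphically onto a submodule $V$ such that $Y=V\oplus Y'$ and
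\[
Y_{\leqslant j}=Y'_{\leqslant j}\quad(j<s),\qquad Y_{\leqslant j}=V\oplus Y'_{\leqslant j}\quad(j\geqslant s).
\]
So the projection $\pi$ onto $Y'$ along $V$ is flagged, and so is $1-\pi$.

Let $h_U$ and $h_{C'}$ be the components of $h$. The induction hypothesis applies to the relation
\[
(\pi a)F+(\pi c|_{C'})h_{C'}\equiv 0
\]
with codomain $Y'$. It yields an equality $a''F'+c''h''=0$. Put
\[
a'=a''+(1-\pi)a,\qquad c'|_{C'}=c''+(1-\pi)c|_{C'},\qquad c'|_U=c|_U\,.
\]
The morphism $a'F'+c'|_{C'}h''$ takes its values in $V$. Hence it equals $-c|_U\,h'_U$ for some $h'_U\colon X_0\to U$. Since $c|_U\colon U\to V$ is an isomorphism between pure modules of weight $w$, the original relation gives $h'_U\equiv h_U$. Take $h'=[h'_U,h'']^T$.

\medskip
\emph{Case 2: $\mu=0$, $w_r=w$ and $r=0$.} All the weights of $C$ exceed $w_0$. So $h\equiv 0$, and then $a\equiv 0$. Take $a'=0$ and $h'=0$.

\medskip
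\emph{Case 3: $\mu=0$, $w_r=w$ and $r\geqslant 1$.} Choose decompositions $X_r=U\oplus U'$ and $Y_{\leqslant r}=V\oplus V'$ for which $a$ is the direct sum of an isomorphism $\phi\colon U\to V$ and a radical morphism. Put $a'=\phi\oplus 0$, so that $a'\equiv a$. Extend the flags to $(r-1)$-flags by setting $Y_{\leqslant r-1}=V$ and $C_{\leqslant r-1}=0$.

The morphism $b=a'f_r$ takes its values in $V$, and $bf_{r-1}\cdots f_1+ch\equiv 0$. The induction hypothesis yields an equality $b'f'_{r-1}\cdots f'_1+c'h'=0$ in which $b'$ takes its values in $V$. Let $f'_r$ be obtained from $f_r$ by replacing its component in $U$ with $\phi^{-1}b'$. Then $f'_r\equiv f_r$ and $a'f'_r=b'$, as required.

\medskip
\emph{Case 4: $\mu=0$ and $w_r>w$.} Let
\[
\tau Y\wt{w+2}\xrightarrow{u}E\wt{w+1}\xrightarrow{v}Y
\]
be the direct sum of sink sequences $\tau Y_t\to E_t\to Y_t$. This defines $r$-flags on $\tau Y$ and $E$ for which $u$ and $v$ are flagged. By \eqref{eq:sink}, applied to $Y_{\leqslant r}$ and to each $Y_{\leqslant t}$, one has $a=va_1$ and $c=vc_1$, where $a_1$ is admissible with values in $E_{\leqslant r}$ and $c_1$ is admissible and flagged. By Corollary~\ref{cor:layers}, there is an admissible $h_1\colon X_0\to\tau Y\wt{w+2}$ such that
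\[
a_1F+[c_1,u]\,[h,h_1]^T\equiv 0\,.
\]
The induction hypothesis applies with $E\wt{w+1}$ and $C\oplus\tau Y\wt{w+2}$ in place of $Y$ and $C$. It yields
\[
a'_1F'+c'_1h'+u'h'_1=0,
\]
where $a'_1$ takes its values in $E_{\leqslant r}$, and $c'_1$ and $u'$ are flagged.

The restriction of $u'-u$ to $\tau Y_t$ lies in $\rad^2(\tau Y_t,E_{\leqslant t})$. By \eqref{eq:sink}, it is the composition of $\tau Y_t\to E_t$ with a radical morphism $E_t\to E_{\leqslant t}$. So $u'=\alpha u$, where $\alpha-1$ is radical and flagged. Since $\alpha-1$ is nilpotent, $\alpha^{-1}$ is flagged too. The morphisms $a'=v\alpha^{-1}a'_1$ and $c'=v\alpha^{-1}c'_1$ have the required properties, because $a'F'+c'h'=-vuh'_1=0$.
\end{proof}

\subsection{Chains with composition in a higher power of the radical}\label{ss:paths}

The third theorem is the case of Lemma~\ref{lem:flags} in which the flags are trivial.

\begin{proof}[Proof of Theorem~\ref{thmC}]
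Under (ii), the composition $f_n\cdots f_1$ differs from $f'_n\cdots f'_1=0$ by an element of $\rad^{d_1+\cdots+d_n+1}$. This gives (i).

Assume (i). Give $X_t$ the weight $d_{t+1}+\cdots+d_n$. The $f_t$ are then admissible and their composition is negligible. Apply Lemma~\ref{lem:flags} with $r=n$, $Y=X_n$, $a=1$ and $C=0$. It gives $a'f'_n\cdots f'_1=0$ with $f'_t\equiv f_t$ and $a'\in 1+\rad(X_n,X_n)$. Since $a'$ is invertible, (ii) follows.
\end{proof}

For irreducible morphisms, this combines with Theorem~\ref{thmB} as follows. Over a perfect field, the equivalence of (i) and (ii) below is in \cite[Theorem C]{CLT3}, with $\Ker(f_t)$ replaced by the kernel of a modification of $f_t$.

\begin{cor}
Let $X_0\xrightarrow{f_1}X_1\to\cdots\xrightarrow{f_n}X_n$ be irreducible morphisms between indecomposable modules over an artin algebra. The following are equivalent.
\begin{enumerate}[(i)]
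\item $f_n\cdots f_1\in\rad^{n+1}$.
\item There exist $t$ with $d_\ell(f_t)\leqslant t-1$ and $h\colon X_0\to\Ker(f_t)$ of depth $t-1-d_\ell(f_t)$ such that $f_{t-1}\cdots f_1-ih\in\rad^t$, where $i$ is the inclusion of $\Ker(f_t)$.
\item There exist irreducible morphisms $f'_t$ with $f_t-f'_t\in\rad^2$ and $f'_n\cdots f'_1=0$.
\end{enumerate}
\end{cor}
\begin{proof}
Theorem~\ref{thmC} shows that (i) and (iii) are equivalent. Since $f_ti=0$, (ii) implies (i). Assume (i), and let $t$ be least such that $f_t\cdots f_1\in\rad^{t+1}$. Then $f_{t-1}\cdots f_1$ has depth $t-1$, so $d_\ell(f_t)\leqslant t-1$. The second exact sequence of Theorem~\ref{thmB}, for $f_t$ and $\ell=t-1$, provides $h$.
\end{proof}

\end{document}
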